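# Exact entropy asymptotics for Sobolev embeddings

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Birman–Solomyak theorem says that the entropy numbers of a compact embedding $W^m_p(\Omega)\to L_q(\Omega)$ have order $k^{-m/n}$. We prove that $\lim k^{m/n}e_k$ exists, in every dimension and for all $p,q$, and we obtain Weyl-type formulas for the limit. We also replace the entropy estimates of Triebel and Mieth by asymptotic equalities in all three regimes. The method is a bracketing for entropy whose upper and lower bounds meet.

## 1. Known and new results

Throughout, $1\le p,q\le\infty$ and
$$s=\frac mn,\qquad \theta=s-\frac1p+\frac1q>0 .$$
The smoothness $m$ is a positive integer, except in Theorem 3. Scalars are real or complex. We fix a norm $|\cdot|$ on the arrays $\nabla^jf=(D^\alpha f)_{|\alpha|=j}$. Cubes are open and axis-parallel. The symbol $\sim$ means that the ratio tends to $1$. By $\mathring W^m_\infty(\Omega)$ we mean the functions whose zero extension lies in $W^m_\infty(\mathbb R^n)$.

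Let $H(K,\varepsilon)$ be the natural logarithm of the least number of closed $\varepsilon$-balls covering $K$. Put
$$\overline L(K)=\limsup_{\varepsilon\to0}\varepsilon H(K,\varepsilon)^s,\qquad \underline L(K)=\liminf_{\varepsilon\to0}\varepsilon H(K,\varepsilon)^s .$$
We write $L(K)$ when these agree. If $K$ is the image of a unit ball under an operator, this means that its entropy numbers satisfy $k^se_k\to(\log2)^{-s}L(K)$.

### Previous results

This account is from memory.

* Kolmogorov–Tikhomirov [KT] and Birman–Solomyak [BS] proved that the unit balls of $W^m_p$ and $\mathring W^m_p$ on a cube satisfy $0<\underline L\le\overline L<\infty$ in $L_q$. This includes fractional $m$; see also [ET]. We use this result.
* For the degenerate space $E^m_{p,\sigma}$ of Theorem 4, the order of $e_k$ is due to Triebel [T] for $p=2$ and to Mieth [M] for $p<\infty$. Vasil'eva obtained orders for much more general weights and for $p\ne q$. All these results hold up to unspecified constants.
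* The limit is known for Lipschitz functions on an interval in the uniform norm [KT]. It is also known for $p=q=2$, where the ball is an ellipsoid (Donoho; Graf, Luschgy and Pagès; Allard–Bölcskei). Allard and Bölcskei also treat ellipsoids in $\ell_p$, but transferring such results to Sobolev spaces loses the constant.

I know of no general result on the existence of the limit outside Hilbert space. Even for Strassen's ball ($m=n=1$, $p=2$, $q=\infty$), I know only the unequal upper and lower constants of Kuelbs and Li.

### New results

Let $\Omega\subset\mathbb R^n$ be open and nonempty, and let $v,w$ be positive continuous functions on $\Omega$. Entropy is measured in the space $Y$ with norm $\|vf\|_{L_q(\Omega)}$.

Let $X\subset Y\cap W^m_{p,\rm loc}(\Omega)$ be a linear space containing all compactly supported $W^m_p$ functions. Its norm is an $\ell_r$-norm, $1\le r\le\infty$, of the pair
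$$\big(\|w\nabla^mf\|_p,\ \lambda(f)\big).$$
Here $\lambda$ is a seminorm of lower order, possibly zero: $\lambda(h)\le C_Z\|h\|_{W^{m-1}_p}$ whenever $h$ is supported in a compact set $Z\subset\Omega$.

Call the unit ball $B$ of $X$ **admissible** if:

1. $B$ is bounded in $W^m_p(Q)$ for each cube $Q\Subset\Omega$;
2. $B$ is *tight*, meaning $\inf_Z\overline L(B|_{\Omega\setminus Z})=0$, where $Z\subset\Omega$ runs over compact sets.

**Theorem 1.** *For every admissible ball, $L(B)$ exists and $0<L(B)<\infty$. In particular, for every bounded Lipschitz domain,*
$$\lim_{k\to\infty}k^{m/n}\,e_k\big(W^m_p(\Omega)\to L_q(\Omega)\big)$$
*exists in $(0,\infty)$, for either of the norms $(\sum_{|\alpha|\le m}\|D^\alpha f\|_p^p)^{1/p}$ and $\|f\|_p+\|\nabla^mf\|_p$.*

Let $\Pi$ be the $L_2$-orthogonal projection onto the functions that are polynomials of degree $<m$ on each component of $\Omega$. Define the Dirichlet and Neumann classes in unweighted $L_q(\Omega)$ by
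$$\mathcal D(\Omega)=\{f\in\mathring W^m_p:\|\nabla^mf\|_p\le1\},\qquad \mathcal N(\Omega)=\{f\in W^m_p:\|\nabla^mf\|_p\le1,\ \Pi f=0\}.$$
Let $\kappa_D,\kappa_N\in(0,\infty)$ be their values of $\overline L$ on the unit cube.

**Theorem 2 (Weyl laws).**

(a) *Every admissible ball satisfies $\kappa_D\|v/w\|_{1/\theta}\le L(B)\le\kappa_N\|v/w\|_{1/\theta}$.*

(b) *If $\Omega$ is bounded and $|\partial\Omega|=0$, then $L(\mathcal D(\Omega))=\kappa_D|\Omega|^\theta$. If $\Omega$ is bounded and Lipschitz, then $L(\mathcal N(\Omega))=\kappa_N|\Omega|^\theta$.*

(c) *We have $\kappa_D=\kappa_N$ in each of these cases: $n=1$; $m=1$ with $|\cdot|$ invariant under sign changes of coordinates; $p=2$ with $|\cdot|$ Euclidean. In these cases, whatever the boundary conditions and lower-order terms,*
$$L(B)=\kappa_D\Big(\int_\Omega (v/w)^{1/\theta}\Big)^\theta .$$

For $m=l+\gamma$ with $l\in\mathbb N_0$ and $0<\gamma<1$, put
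$$[f]_\Omega^p=\iint_{\Omega\times\Omega}\frac{|\nabla^lf(x)-\nabla^lf(y)|^p}{|x-y|^{n+\gamma p}}\,dx\,dy .$$

**Theorem 3 (fractional smoothness).** *Let $m=l+\gamma$ and $p<\infty$. There is $\kappa\in(0,\infty)$ such that, for every bounded Lipschitz domain, the unit ball $B$ of the norm $(\|f\|_{W^l_p(\Omega)}^p+[f]_\Omega^p)^{1/p}$ satisfies $L(B)=\kappa|\Omega|^\theta$ in $L_q(\Omega)$.*

Let $E^m_{p,\sigma}$ be the completion of $C_0^m(\{|x|<1\})$ in the norm $\big\||x|^m(1-\log|x|)^\sigma\nabla^mf\big\|_p$, with the $\ell_p$-norm on arrays.

**Theorem 4.** *Let $p=q<\infty$ and $\sigma>0$. There is $C_*\in(0,\infty)$ such that*
$$e_k(E^m_{p,\sigma}\to L_p)\sim C_*\begin{cases}k^{-s},&\sigma>s,\\ (\log k/k)^s,&\sigma=s,\\ k^{-\sigma},&\sigma<s.\end{cases}$$
*If $m=1$, $n=1$ or $p=2$, then*
$$C_*=\kappa_D\Big(\frac{s\,|S^{n-1}|}{(\sigma-s)\log2}\Big)^s\quad(\sigma>s),\qquad C_*=\kappa_D\Big(\frac{|S^{n-1}|}{\log2}\Big)^s\quad(\sigma=s).$$

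### Method and credit

A Cartesian power of a set can often be covered more cheaply than by a product of coverings. Proposition 5 shows that this saving is negligible if the set is already a product of many small factors. We then show that a Sobolev ball contains rescaled powers of such a product, and that this product carries almost all of its entropy.

Several ingredients are borrowed:

* The exponential kernel in Section 2 comes from Shannon's rate-distortion theory.
* Minimax duality followed by random covering goes back to McEliece–Posner and Lovász.
* Discarding one factor is a Shapley–Folkman argument.
* Blow-up and gluing are standard in the calculus of variations (De Giorgi, Fonseca–Müller).
* Section 7 uses an $L_p$ form of IMS localization.

## 2. Bracketing for entropy

In this section $s>0$ is arbitrary and
$$1/\rho=s+1/q .$$
Products of normed spaces carry the $\ell_q$-norm. A *contraction* is a linear map of norm at most $1$. If $q=\infty$, then $a^q$ means $0$ for $a\le1$ and $+\infty$ for $a>1$. Thus $\|(x_i)\|^q=\sum\|x_i\|^q$ in all cases.

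### The upper bracket

The functional $\overline L$ is monotone, homogeneous and translation invariant, and contractions do not increase it. Its value on a finite union is the maximum of its values on the pieces. Since
$$H(K+K',\varepsilon+\varepsilon')\le H(K,\varepsilon)+H(K',\varepsilon'),$$
adding a set with $\overline L=0$ changes neither $\overline L$ nor $\underline L$. Bounded finite-dimensional sets have $\overline L=0$.

For finite products,
$$\overline L\Big(\prod K_i\Big)^\rho\le\sum\overline L(K_i)^\rho. \tag{1}$$
Indeed, take $A_i>\overline L(K_i)$ and $A^\rho=\sum A_i^\rho$. Cover $K_i$ with radius $\varepsilon(A_i/A)^{\rho/q}$. For small $\varepsilon$, the product covering has radius $\varepsilon$ and log-cardinality at most $(A/\varepsilon)^{1/s}$.

### The lower bracket

For a nonempty set $K$ define
$$\Phi(K)=\sup_\mu\ \inf_y\Big(-\log\int e^{-\|x-y\|^q}\,d\mu(x)\Big).$$
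Here $\mu$ runs over finitely supported probability measures on $K$, and $y$ runs over the ambient space.

The functional $\Phi$ is monotone and translation invariant. Contractions do not increase it, because a finitely supported measure on the image lifts to $K$. In particular, $\Phi(tK)$ is nondecreasing in $t>0$. Moreover,
$$\Phi\Big(\prod K_i\Big)\ge\sum\Phi(K_i),\qquad \Phi(tK)\le H(K,\varepsilon)+(t\varepsilon)^q. \tag{2}$$
For the first inequality use product measures. For the second, some ball of an optimal covering has mass at least $e^{-H(K,\varepsilon)}$.

Put $c=\min_{a>0}(a^{-1/s}+a^q)$. Rescaling gives
$$(A/\varepsilon)^{1/s}+(t\varepsilon)^q\ge c(At)^\rho, \tag{3}$$
with equality at $t=t(A,\varepsilon):=c'A^{1/(sq)}\varepsilon^{-1/(s\rho)}$, for a constant $c'=c'(s,q)>0$. Hence
$$\Phi(tK)\ge c(At)^\rho\ \text{ at }t=t(A,\varepsilon)\quad\Longrightarrow\quad H(K,\varepsilon)\ge(A/\varepsilon)^{1/s}. \tag{4}$$

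Define
$$\Lambda(K)=\liminf_{t\to\infty}t^{-1}\big(\Phi(tK)/c\big)^{1/\rho}.$$
It is homogeneous, and (2) and (4) give
$$\Lambda\le\underline L\le\overline L,\qquad \Lambda\Big(\prod K_i\Big)^\rho\ge\sum\Lambda(K_i)^\rho. \tag{5}$$

### Closing the gap

**Proposition 5.** *Let $P=K_1\times\dots\times K_I$ be nonempty, with all $\overline L(K_i)<\infty$. Let $K'$ be a set with the following property: for every large $N$ of the form $M^n$, $M\in\mathbb N$, the image of $K'$ under some contraction contains a translate of $N^{-1/\rho}P^N$. Then*
$$\overline L(P)^\rho\le\Lambda(K')^\rho+\max_i\overline L(K_i)^\rho .$$

*Proof.* We may assume $\Lambda(K')<\infty$. Fix $A>\Lambda(K')$ and $b>\max_i\overline L(K_i)$.

**Step 1: a bound at every scale.** By (2), $\Phi(tN^{1/\rho}K')\ge N\sum_i\Phi(tK_i)$. Ratios of consecutive values of $N$ tend to $1$, and $\Phi(tK')$ is monotone in $t$. Letting $N\to\infty$ therefore gives
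$$\sum_i\Phi(tK_i)\le c\,(t\Lambda(K'))^\rho\qquad\text{for all }t>0 .$$
Let $\varepsilon$ be small and put $R=(A/\varepsilon)^{1/s}$. By (3),
$$\sum_i\Phi(tK_i)\le R+(t\varepsilon)^q\qquad\text{for all }t>0. \tag{6}$$

**Step 2: duality.** Choose $\varepsilon^2$-nets $S_i\subset K_i$ with $\log|S_i|=O(\varepsilon^{-2/s})$, and put $S=\prod S_i$. For each $t>0$ there is a finitely supported probability measure $\nu_{i,t}$ with
$$\int e^{-(t\|x-y\|)^q}d\nu_{i,t}(y)\ge\tfrac12e^{-\Phi(tK_i)}\qquad(x\in S_i). \tag{7}$$
Otherwise, the convex hull of the vectors $(e^{-(t\|x-y\|)^q})_{x\in S_i}$ would miss the open orthant where all coordinates exceed $\frac12e^{-\Phi(tK_i)}$. A normalized separating functional would then be a probability measure on $S_i$ contradicting the definition of $\Phi(tK_i)$.

**Step 3: balls of large measure.** We construct probability measures $\nu_i$ and numbers $R'=R+O(\log R)$ and $\varepsilon'\sim\varepsilon$ such that:

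> $(*)$ For each $x\in S$ there is an index $j$ such that $\bigotimes_{i\ne j}\nu_i$ gives mass at least $e^{-R'}$ to the $\varepsilon'$-ball about $(x_i)_{i\ne j}$.

For $q=\infty$, take $\nu_i=\nu_{i,1/\varepsilon}$ and use (6) and (7).

Let $q<\infty$ and $J=\lceil R^2\rceil$. Let $\nu_i$ be the average of the $J$ measures $\nu_{i,t}$ with $(t\varepsilon)^q\in\{1,\dots,J\}$. Fix $x\in S$ and put $d_i(y)=(\|x_i-y\|/\varepsilon)^q$. Rounding $\beta$ up to an integer, we obtain from (6) and (7)
$$\prod_i\int e^{-\beta d_i}\,d\nu_i\ge(2J)^{-I}e^{-R-\beta-1}\qquad(0\le\beta\le J). \tag{8}$$

Let $a$ range over the finitely many values of $d_i$ on $\operatorname{supp}\nu_i$, and define
$$r_i(a)=-\log\nu_i\{d_i\le a\},\qquad u_i(\beta)=\min_a\big(r_i(a)+\beta a\big)\ge0 .$$
For $0<z\le1$ we have $\nu_i\{e^{-\beta d_i}\ge z\}\le\min(1,e^{-u_i}/z)$. Integrating in $z$ gives
$$\int e^{-\beta d_i}d\nu_i\le(1+u_i)e^{-u_i}.$$
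So, by (8), the sum $u=\sum u_i$ satisfies
$$u-I\log(1+u)\le R+\beta+1+I\log(2J).$$
This implies first that $u=O(R^2)$, and then that
$$u(\beta)\le R'+\beta\qquad(0\le\beta\le J), \tag{9}$$
where $R'=R+O(\log R)$ does not depend on $x$ or $\beta$.

Call a vector $(a_i)$ *optimal for $\beta$* if each $a_i$ attains the minimum defining $u_i(\beta)$. The interval $[0,J]$ splits into finitely many closed intervals, each having a fixed optimal vector. At a common endpoint, every coordinatewise mixture of the two vectors is optimal. Hence there is a finite chain of optimal vectors, leading from $\beta=0$ to $\beta=J$, in which neighbours differ in one coordinate.

Put $D=1+R'/J$. By (9), the first vector has $\sum r_i(a_i)\le R'$, and the last has $\sum a_i\le D$.

If the first vector also has $\sum a_i\le D$, select it, with any $j$. Otherwise select the last vector with $\sum a_i>D$, and let $j$ be the coordinate in which it differs from its successor. For this vector, (9) gives
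$$\sum r_i(a_i)\le R'+\beta\Big(1-\sum a_i\Big)\le R' .$$
In both cases,
$$\sum_{i\ne j}r_i(a_i)\le R',\qquad \sum_{i\ne j}a_i\le D .$$
This proves $(*)$ with $\varepsilon'=D^{1/q}\varepsilon$.

**Step 4: covering.** For each $j$, draw $\lceil e^{R'}(1+\log|S|)\rceil$ independent points from $\bigotimes_{i\ne j}\nu_i$. A given ball in $(*)$ is missed with probability less than $1/|S|$. So some outcome meets all these balls.

Cover the omitted factor $K_j$ with radius $(b/A)^{\rho/q}\varepsilon$. This needs log-cardinality at most $(b/A)^\rho R$. With $\Gamma=1+(b/A)^\rho$, we obtain a covering of $P$ of radius $(\Gamma^{1/q}+o(1))\varepsilon$ and log-cardinality at most $(\Gamma+o(1))R$. Therefore
$$\overline L(P)\le A\,\Gamma^{s+1/q}=(A^\rho+b^\rho)^{1/\rho}.\qquad\blacksquare$$

## 3. Local upper bounds

We return to $s=m/n$, so that $1/\rho=1/p+\theta$. By scaling, $\overline L(\mathcal N(Q))=\kappa_N|Q|^\theta$ and $\overline L(\mathcal D(Q))=\kappa_D|Q|^\theta$ for every cube $Q$.

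**Lemma 6.** *Let $G_1,\dots,G_J$ be disjoint bounded Lipschitz open sets. Let $K$ be a set of functions on their union, bounded in each $W^m_p(G_j)$, with $\|w\nabla^mf\|_p\le1$ for $f\in K$. Then*
$$\overline L(K)^{1/\theta}\le\sum_j\Big(\frac{\sup_{G_j}v}{\inf_{G_j}w}\,\overline L(\mathcal N(G_j))\Big)^{1/\theta}.$$

*Proof.* The polynomial parts on the $G_j$ form a bounded finite-dimensional set and can be discarded. Round the numbers $\|w\nabla^mf\|_{L_p(G_j)}$ upwards. What remains of $K$ then lies in finitely many products $\prod_j(a_j/\inf_{G_j}w)\,\mathcal N(G_j)$ with $\|a\|_p\le1+\delta$. Apply (1) and Hölder's inequality, and let $\delta\to0$. ∎

Suppose that $U$ is a finite union of disjoint cubes, $v$ is bounded on $U$, and $K$ is bounded in $W^m_p(U)$. Then, for measurable $E\subset U$,
$$\overline L(K|_E)\le C|\overline E|^\theta, \tag{10}$$
with $C$ independent of $E$. To see this, subdivide $U$ finely and apply Lemma 6, with constant weights, to the cubes meeting $E$.

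Now extend functions to a large cube and apply (10) to a thin boundary strip. This shows that bounded subsets of $W^m_p(\Omega)$ are tight in $L_q$ when $\Omega$ is bounded and Lipschitz. Extension by zero gives the same for $\mathring W^m_p(\Omega)$ when $\Omega$ is bounded and $|\partial\Omega|=0$.

Thus the usual Sobolev balls and $\mathcal D(\Omega)$ are admissible. So is the unit ball of $\max(\|\nabla^mf\|_p,\|\Pi f\|_p)$, which is the sum of $\mathcal N(\Omega)$ and a bounded finite-dimensional set.

## 4. Proof of Theorem 1

**Proposition 7.** *Let $B$ be admissible and $\omega>0$. There is $f_0\in B$ such that*
$$B'=\{F\in(1+\omega)B:\ F-f_0\text{ has compact support in }\Omega\}$$
*satisfies $\Lambda(B')\ge\overline L(B)-\omega$.*

*Proof.* Let $\delta_0>0$. By tightness there is a finite union of disjoint cubes $U\Subset\Omega$ with $\overline L(B|_{\Omega\setminus U})<\delta_0$. By (1) and (10), $\overline L(B)<\infty$.

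Let $0<\delta<1/2$. Below, constants $C$ may depend on $U$ and the given spaces, but not on $\delta$ or $M$.

**Step 1: localization near one function.** The closure of $B|_U$ in $W^{m-1}_p(U)$ is compact. It contains a function $g$ such that
$$\overline L(\{f\in B:f|_U\in\mathcal V\})=\overline L(B)\quad\text{for every neighbourhood }\mathcal V\text{ of }g. \tag{11}$$
Otherwise a finite subcover would contradict the rule for finite unions.

The derivatives of $g$ of order $m-1$ lie in $W^1_p$ if $p>1$, and in $BV$ if $p=1$. Such functions are differentiable in the $L_p$ sense almost everywhere. The derivative is the density of the absolutely continuous part of the distributional gradient [EG, §§6.1–6.2].

So for almost every $x\in U$ there is a polynomial $\pi$ of degree at most $m$ with
$$\|\nabla^{m-1}(g-\pi)\|_{L_p(Q)}=o(\ell\,|Q|^{1/p})$$
on cubes $Q$ with centre $x$ and side $\ell\to0$. Poincaré's inequality gives the corresponding bounds for lower derivatives, after we change $\pi$ on each cube by a polynomial of degree at most $m-2$.

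Vitali's theorem now provides disjoint cubes $Q_1,\dots,Q_I\Subset U$ with sides $\ell_i\le\delta$, and polynomials $\pi_i$ of degree at most $m$, such that:

* $|U\setminus\bigcup Q_i|<\delta$;
* $v$ and $w$ vary by a factor at most $1+\delta$ on each $Q_i$;
* the following inequalities hold for $f=g$:
$$\sum_{j<m}\ell_i^{\,j-m}\|\nabla^j(f-\pi_i)\|_{L_p(Q_i)}<\delta^{m+1}|Q_i|^{1/p}\qquad(1\le i\le I). \tag{12}$$

Let $Q_i'$ be the cube concentric with $Q_i$ of side $(1-\delta)\ell_i$. Choose $\chi_i\in C_c^\infty(Q_i)$ with $0\le\chi_i\le1$, $\chi_i=1$ on $Q_i'$, and $|\nabla^j\chi_i|\le C(\delta\ell_i)^{-j}$. Put $\chi=\sum\chi_i$.

Condition (12) defines a neighbourhood of $g$. Split the functions $f\in B$ satisfying it into finitely many classes, on each of which every number $\int\chi_i|w\nabla^mf|^p$ varies by at most $\delta/I$. If $p=\infty$, require instead that $\|w\nabla^mf\|_\infty$ varies by at most $\delta$.

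By (11), some nonempty class $K$ has $\overline L(K)=\overline L(B)$. Fix $f_0\in K$.

**Step 2: two estimates.** Let $\xi_i=\nabla^m\pi_i$, which is a constant array. Let $\varphi_i$ be a fixed smooth probability density, rescaled to have support in $Q_i$. One integration by parts and (12) give
$$|\xi_i|\le\int\varphi_i|\nabla^mf_0|+C\delta .$$
Consequently,
$$\sum_i|\xi_i|^p|Q_i|\le C\quad(p<\infty),\qquad \sup_{Q_i}w|\xi_i|\le\|w\nabla^mf_0\|_\infty+C\delta\quad(p=\infty). \tag{13}$$

For $f\in K$ put $h_i(f)=\chi_i(f-\pi_i)$. Leibniz's rule and (12) give
$$\|h_i(f)\|_{W^{m-1}_p}+\|\nabla^mh_i(f)-\chi_i(\nabla^mf-\xi_i)\|_p\le C\delta|Q_i|^{1/p}. \tag{14}$$

**Step 3: replication.** Divide $Q_i'$ into $N=M^n$ equal cubes. Let $T_{ik}$ be the homothety from $Q_i$ onto the $k$-th of them. Its ratio is $\tau=(1-\delta)/M$, so $N\tau^n\le1$.

For **arbitrary** choices $f_{ik}\in K$, define
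$$F=f_0-\sum_ih_i(f_0)+\sum_{i,k}\tau^m\,h_i(f_{ik})\circ T_{ik}^{-1}.$$
Then $F-f_0$ is a $W^m_p$ function supported in $\overline U$. By (14), $\lambda(F)\le\lambda(f_0)+C\delta$.

Also by (14), $\|w(\nabla^mF-V)\|_p\le C\delta$, where $V$ is defined by
$$V=(1-\chi)\nabla^mf_0+\sum_i\chi_i\xi_i\quad\text{outside }\bigcup Q_i',$$
$$V\circ T_{ik}=\chi_i\nabla^mf_{ik}+(1-\chi_i)\xi_i\quad\text{on }Q_i .$$
For $p<\infty$, convexity gives
$$\|wV\|_p^p\le\int(1-\chi)|w\nabla^mf_0|^p+(1+\delta)^p\tau^n\sum_{i,k}\int\chi_i|w\nabla^mf_{ik}|^p+C\sum_i|\xi_i|^p|Q_i\setminus Q_i'| .$$
By the choice of $K$ and (13), this is at most $\|w\nabla^mf_0\|_p^p+C\delta$. For $p=\infty$, the same convex combinations give $\|wV\|_\infty\le\|w\nabla^mf_0\|_\infty+C\delta$.

So if $\delta$ is small enough, then $F\in B'$ for all $M$ and all choices of the $f_{ik}$.

**Step 4: conclusion.** Put $K_i=K|_{Q_i'}$, with the norm $\|vf\|_{L_q(Q_i')}$, and $P=\prod K_i$. The map
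$$F\mapsto\Big((1+\delta)^{-1}\tau^{n/q}\,(F\circ T_{ik})|_{Q_i'}\Big)_{i,k}$$
is a contraction on $Y$. The functions of Step 3 satisfy
$$F\circ T_{ik}=\tau^mf_{ik}+(\pi_i\circ T_{ik}-\tau^m\pi_i)\quad\text{on }Q_i' .$$
Since $m+n/q=n/\rho$, the image of $B'$ contains a translate of $N^{-1/\rho}(bP)^N$, where $b=(1-\delta)^{n/\rho}/(1+\delta)$. Proposition 5 and (10) yield
$$b^\rho\,\overline L(P)^\rho\le\Lambda(B')^\rho+C\delta^{\theta\rho}.$$

The set $E=U\setminus\bigcup Q_i'$ has $|\overline E|\le C\delta$, and $K\subset P\times B|_E\times B|_{\Omega\setminus U}$. By (1) and (10),
$$\overline L(B)^\rho=\overline L(K)^\rho\le b^{-\rho}\Lambda(B')^\rho+C\delta^{\theta\rho}+\delta_0^\rho .$$
Choosing first $\delta_0$ and then $\delta$ small proves the proposition. ∎

Since $\Lambda(B')\le(1+\omega)\Lambda(B)$, letting $\omega\to0$ and using (5) gives
$$\Lambda(B)=\underline L(B)=\overline L(B)<\infty \tag{15}$$
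for every admissible ball. Positivity follows from Theorem 2(a), proved next. This completes the proof of Theorem 1.

## 5. Proof of Theorem 2

Suppose that the image of $K'$ under a contraction contains $\prod a_jK_j$ for all $a\ge0$ with $\|a\|_p\le1$. By (5) and the equality case of Hölder's inequality,
$$\Lambda(K')^{1/\theta}\ge\sum_j\Lambda(K_j)^{1/\theta}. \tag{16}$$

**(a)** For the upper bound, apply Lemma 6 to fine subdivisions of the set $U$ from Section 4. Then use (1) and let $\delta_0\to0$.

For the lower bound, take disjoint cubes $Q_j$ of side $\ell\le1$ in a compact set $Z\subset\Omega$. If $f_j\in(a_j/\sup_{Q_j}w)\mathcal D(Q_j)$ and $\|a\|_p\le1$, Friedrichs' inequality gives $\|\sum f_j\|_X\le1+C_Z\ell$. By (15) and (16),
$$(1+C_Z\ell)\,L(B)\ge\kappa_D\Big(\sum_j\Big(\frac{\inf_{Q_j}v}{\sup_{Q_j}w}\Big)^{1/\theta}|Q_j|\Big)^\theta .$$
Let $\ell\to0$, and then let $Z$ exhaust $\Omega$.

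**(b)** Take a cube $Q\Supset\Omega$ and put $\Omega'=Q\setminus\overline\Omega$. By (15), (16) and Lemma 6,
$$L(\mathcal D(\Omega))^{1/\theta}+L(\mathcal D(\Omega'))^{1/\theta}\le\kappa_D^{1/\theta}|Q|,$$
$$L(\mathcal N(\Omega))^{1/\theta}+L(\mathcal N(\Omega'))^{1/\theta}\ge\kappa_N^{1/\theta}|Q| .$$
Part (a) gives the opposite bound for each summand, and $|\Omega|+|\Omega'|=|Q|$. So equality holds termwise.

**(c)** By (a), $\kappa_D\le\kappa_N$. Apply Proposition 7 on $Q=(0,1)^n$ with the norm $\max(\|\nabla^mf\|_p,\|\Pi f\|_p)$. We obtain a bounded set $B'\subset W^m_p(Q)$ with $\Lambda(B')\ge\kappa_N-\omega$. Its elements agree with $f_0$ near $\partial Q$ and satisfy $\|\nabla^mF\|_p\le1+\omega$. It suffices to prove
$$\Lambda(B')\le(1+\omega)\kappa_D. \tag{17}$$

*Case $p=2$.* Let $f^*$ minimize $\|\nabla^mf\|_2$ on $f_0+\mathring W^m_2(Q)$. By Pythagoras, $B'-f^*\subset(1+\omega)\mathcal D(Q)$, which gives (17).

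*Case $m=1$.* Divide $Q$ into $N=M^n$ equal cubes $T_kQ$. Choose the similarities $T_k$ so that neighbouring ones differ by reflection in the common face. For arbitrary $F_k\in B'$, put $G=M^{-1}F_k\circ T_k^{-1}$ on $T_kQ$.

The traces match, so $G\in W^1_p(Q)$, with $\|\nabla G\|_p\le1+\omega$ and $\|G\|_p\le C/M$. Choose $\zeta\in C_c^\infty(Q)$ with $0\le\zeta\le1$ and $|\nabla\zeta|\le C\sqrt M$, equal to $1$ on $(1-o(1))N$ of the cubes. Then $\zeta G\in(1+\omega+o(1))\mathcal D(Q)$.

The restrictions to those cubes form a product of isometric copies of $N^{-1/\rho}B'$. Apply (5) and let $M\to\infty$ to obtain (17).

*Case $n=1$.* Put $N=2^m$ and define the Prouhet signs $\epsilon_k$ by
$$\sum_{0\le k<N}\epsilon_kz^k=\prod_{0\le j<m}(1-z^{2^j}).$$
Then $\sum\epsilon_k\pi(k)=0$ for every polynomial $\pi$ of degree $<m$.

Let $G_0$ have zero Cauchy data at $0$ and satisfy $G_0^{(m)}(x)=\epsilon_kf_0^{(m)}(Nx-k)$ on $(k/N,(k+1)/N)$. The moments of $G_0^{(m)}$ of orders $<m$ vanish, so $G_0$ also has zero Cauchy data at $1$. Hence, for arbitrary $F_k\in B'$,
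$$G_0+\sum_k\epsilon_kN^{-m}(F_k-f_0)(N\,\cdot-k)\in(1+\omega)\mathcal D(Q).$$
Up to a linear isometry, these functions form a translate of $N^{-1/\rho}(B')^N$. Now (5) gives (17). ∎

## 6. Proof of Theorem 3

Let $Q$ be the unit cube. Define $\mathcal N(Q)$ using $[f]_Q$, and put $\kappa=\overline L(\mathcal N(Q))$. By [BS], $0<\kappa<\infty$.

For disjoint cubes $Q_j\subset G$ we have $\sum[f]_{Q_j}^p\le[f]_G^p$. So the proofs of Lemma 6 for cubes, of (10), and of tightness apply unchanged. They give $\overline L(B)\le\kappa|\Omega|^\theta$.

For the lower bound, note that $\mathcal N(Q)$ is compact in $W^l_p(Q)$. Choose $g\in\mathcal N(Q)$ as in (11), using this topology.

The Brezis–Lieb lemma [BL] says that if $u_k$ is bounded in $L_p$ and $u_k\to u$ almost everywhere, then $\|u_k\|_p^p-\|u_k-u\|_p^p\to\|u\|_p^p$. Apply it, along subsequences, to the difference quotients defining $[\cdot]_Q$. It shows that $\limsup[f-g]_Q\le1$ as $f\to g$ within $\mathcal N(Q)$. Hence, for each $\eta\in(0,1)$, the set
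$$\{h:\ [h]_Q\le1+\eta,\ \|h\|_{W^l_p(Q)}\le\eta\}$$
has $\overline L\ge\kappa$.

Divide $Q$ into $I=\delta^{-n}$ cubes $Q_i$. Take $Q_i'$ and $\chi_i$ as in Section 4, with $\operatorname{supp}\chi_i$ at distance at least $\delta^2/4$ from $\partial Q_i$. Pass to a subclass $K$ with $\overline L(K)\ge\kappa$ on which each $[h]_{Q_i}^p$ varies by at most $\eta/I$. Then
$$\sum_i\sup_{h\in K}[h]_{Q_i}^p\le1+C\eta,\qquad [\chi_ih]_{Q_i}\le[h]_{Q_i}+C_\delta\eta\quad(h\in K).$$

Put $a=(1-\delta)|\Omega|$. For all large $N$, the domain $\Omega$ contains $N$ disjoint homothetic cubes $T_kQ$ of side $\tau=(a/N)^{1/n}$. For arbitrary $h_{ik}\in K$, let
$$F=a^{-1/p}\sum_{i,k}\tau^m(\chi_ih_{ik})\circ T_k^{-1}.$$
Split $[F]^p_\Omega$ according to whether $x$ and $y$ lie in the same cube $T_kQ_i$. Any other pair contributes only if $|x-y|\ge\tau\delta^2/4$. Therefore
$$[F]_\Omega^p\le\frac1N\sum_{i,k}\Big([\chi_ih_{ik}]_{Q_i}^p+C_\delta\|\nabla^l(\chi_ih_{ik})\|_p^p\Big)\le1+C_\delta\eta .$$
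Also $\|F\|_{W^l_p}\le C_\delta\eta$, so $F\in(1+C_\delta\eta)B$.

Let $P=\prod_i K|_{Q_i'}$. The contraction $F\mapsto(\tau^{n/q}F\circ T_k|_{Q_i'})_{i,k}$ maps these functions onto $N^{-1/\rho}(a^\theta P)^N$. Proposition 5, (1) and (10) give
$$(a^\theta\kappa)^\rho\le\big((1+C_\delta\eta)\Lambda(B)\big)^\rho+C\delta^{\theta\rho}.$$
Letting $\eta\to0$ and then $\delta\to0$ gives $\Lambda(B)\ge\kappa|\Omega|^\theta$. Now apply (5). ∎

## 7. Proof of Theorem 4

Here $p=q<\infty$ and $\theta=s$. Write $z=-\log|x|$ and $w=|x|^m(1+z)^\sigma$. Let $\mathcal E$ be the unit ball of $E^m_{p,\sigma}$. We use Hardy's inequality (compare [T], [M]):
$$\big\||x|^j(1+z)^\sigma\nabla^jf\big\|_p\le C\qquad(f\in\mathcal E,\ 0\le j\le m). \tag{18}$$
It follows by radial integration by parts and Hölder's inequality, because $W(r)=\int_0^ru^{jp+n-1}(1-\log u)^{\sigma p}du$ satisfies $W(r)\le CrW'(r)$ on $(0,1)$.

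### Reduction to a diagonal model

Fix a large integer $d$ and put $\ell=d^2$. Let $K\subset L_p$ be the unit ball of $\mathring W^m_p(\{0<z<\ell+d\})$ for the norm $\||x|^m\nabla^mf\|_p$. It is admissible, so $\Lambda(K)=L(K)\in(0,\infty)$. Define
$$\mathcal G=\{(j^{-\sigma}a_jf_j)_{j\ge1}:\ f_j\in K,\ a_j\ge0,\ \|a\|_p\le1\}\subset\ell_p(L_p).$$

Normalized dilations shift $z$ and preserve both $\|f\|_p$ and $\||x|^m\nabla^mf\|_p$. Place the $j$-th coordinate in the annulus $(j-1)(\ell+d)<z<j(\ell+d)$. Under this isometric identification,
$$(\ell+d+1)^{-\sigma}\mathcal G\subset\mathcal E. \tag{19}$$

For the converse, choose smooth functions $\zeta_j(z)\ge0$, $j\ge0$, such that:

* $\sum\zeta_j^p=1$ for $z>0$;
* $\zeta_0$ is supported in $z<\ell+d$, and $\zeta_j$ in $j\ell<z<(j+1)\ell+d$ for $j\ge1$;
* their derivatives in $z$ of orders $1,\dots,m$ are bounded by $C/d$.

Leibniz's rule and (18) give, with $C$ independent of $d$,
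$$\Big(\sum_{j\ge1}\|w\nabla^m(\zeta_jf)\|_p^p\Big)^{1/p}\le1+C/d\qquad(f\in\mathcal E).$$
Let $T$ be the map that dilates the $j$-th coordinate $g_j$ to the annulus $j\ell<z<(j+1)\ell+d$ and then forms $\sum_{j\ge1}\zeta_j^{p-1}g_j$. By Hölder's inequality, $T$ is a contraction. Since $w\ge(j\ell)^\sigma|x|^m$ on $\operatorname{supp}\zeta_j$, we obtain
$$\mathcal E\subset\zeta_0^p\mathcal E+(1+C/d)\,\ell^{-\sigma}\,T\mathcal G,\qquad H(\zeta_0^p\mathcal E,\varepsilon)=O_d(\varepsilon^{-1/s}). \tag{20}$$

Let $\mathcal G_i$ be the projection of $\mathcal G$ onto the coordinates $j\ge i$. Given $\delta>0$, choose $J\asymp\varepsilon^{-1/\sigma}$ so that the coordinates $j>J$ have total norm at most $\delta\varepsilon$.

Round each $a_j^p$, $j\le J$, up to a multiple of $\delta/J$. There are at most $2^{J/\delta+2J}$ resulting vectors. For each of them, cover $j^{-\sigma}a_jK$ with radius $a_j\varepsilon$. This gives
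$$H(\mathcal G_i,(1+2\delta)\varepsilon)\le\sum_{i\le j\le J}H(K,j^\sigma\varepsilon)+C_\delta J. \tag{21}$$
We also have $H(K,\varepsilon)\le C_d\,\varepsilon^{-1/s}$ for all $\varepsilon>0$.

### The case $\sigma>s$

By (21), $\overline L(\mathcal G_i)\le C_d(\sum_{j\ge i}j^{-\sigma/s})^s\to0$ as $i\to\infty$. So (20) gives tightness of $\mathcal E$ at the origin. Tightness at $|x|=1$ follows from (10) and (18).

Thus $\mathcal E$ is admissible on the punctured ball, and Theorems 1 and 2 apply. The stated constant comes from
$$\int_{|x|<1} w^{-1/s}\,dx=\frac{s\,|S^{n-1}|}{\sigma-s}.$$

### The case $\sigma=s$

We claim that
$$H(\mathcal G,\varepsilon)\sim L(K)^{1/s}\psi(\varepsilon),\qquad \psi(\varepsilon)=s^{-1}\varepsilon^{-1/s}\log(1/\varepsilon). \tag{22}$$
The upper bound follows from (21) and the inequality $H(K,\varepsilon)\le((L(K)+\delta)/\varepsilon)^{1/s}+C_\delta$.

For the lower bound, put
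$$J=\Big\lfloor\frac{\varepsilon^{-1/s}}{\log(1/\varepsilon)}\Big\rfloor,\qquad \Sigma=\sum_{j\le J}\frac1j\sim s^{-1}\log(1/\varepsilon).$$
Taking $a_j=(j\Sigma)^{-1/p}$ shows that a projection of $\mathcal G$ contains $\prod_{j\le J}j^{-1/\rho}\Sigma^{-1/p}K$.

Fix $0<L'<L(K)$. Put $A=L'\Sigma^s$ and $t=t(A,\varepsilon)\asymp\Sigma^{1/p}\varepsilon^{-1/(s\rho)}$. The numbers $tj^{-1/\rho}\Sigma^{-1/p}$ tend to infinity uniformly in $j\le J$. Since $\Lambda(K)>L'$, inequality (2) gives, for small $\varepsilon$,
$$\Phi(t\mathcal G)\ge c(L't)^\rho\,\Sigma^{1-\rho/p}=c(At)^\rho .$$
By (4), $H(\mathcal G,\varepsilon)\ge\Sigma\,(L'/\varepsilon)^{1/s}$. This proves (22).

By (19) and (20), all limit points of $H(\mathcal E,\varepsilon)/\psi(\varepsilon)$ lie between
$$\frac{L(K)^{1/s}}{\ell+d+1}\qquad\text{and}\qquad(1+C/d)^{1/s}\,\frac{L(K)^{1/s}}{\ell}.$$
The ratio of these positive finite bounds tends to $1$ as $d\to\infty$. Hence a limit $C_0\in(0,\infty)$ exists, and inversion gives
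$$e_k\sim\Big(\frac{C_0\log k}{k\log2}\Big)^s .$$
In the cases of Theorem 2(c), $L(K)^{1/s}=\kappa_D^{1/s}|S^{n-1}|(\ell+d)$, so $C_0=\kappa_D^{1/s}|S^{n-1}|$.

### The case $\sigma<s$

Use Section 2 **with exponent $\sigma$ in place of $s$** in the definitions of $\overline L$, $\underline L$ and $\Lambda$. Thus $1/\rho=\sigma+1/p$. By (21), $\overline L(\mathcal G)<\infty$. Each single coordinate now has $\overline L=0$, so $\overline L(\mathcal G_I)=\overline L(\mathcal G)$ for every $I$.

For $a\in[0,\infty)^I$, put $P_a=\prod_{k=1}^Ia_kI^{-\sigma}\mathcal G$. Splitting the indices into residue classes modulo $I$ gives two inclusions, each up to a rearrangement of coordinates:

* Since $I(j-1)+k\le Ij$, the set $\mathcal G$ contains $P_a$ whenever $\|a\|_p\le1$.
* Since $Ij+k-1\ge Ij$, the set $\mathcal G_I$ is covered by finitely many $P_a$ with $\|a\|_p\le1+\delta$.

For each $P_a$ in this finite cover, the first inclusion with $IN$ in place of $I$ shows that $N^{-1/\rho}P_a^N\subset(1+\delta)\mathcal G$. Proposition 5 therefore gives
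$$\overline L(\mathcal G)^\rho\le(1+\delta)^\rho\big(\Lambda(\mathcal G)^\rho+I^{-\sigma\rho}\,\overline L(\mathcal G)^\rho\big).$$
Let $I\to\infty$ and $\delta\to0$. By (5), $L(\mathcal G)$ exists.

Finally, (19) and (20) give
$$\overline L(\mathcal E)\le(1+C/d)\Big(\frac{\ell+d+1}{\ell}\Big)^\sigma\underline L(\mathcal E)<\infty .$$
Letting $d\to\infty$ shows that $\lim k^\sigma e_k$ exists. It is positive by Mieth's bound $e_k\ge c\,k^{-\sigma}$ [M, Theorem 4.1]. ∎

## 8. What is not proved

I do not obtain closed forms for the constants $\kappa_D$, $\kappa_N$ and $\kappa$. I also do not know whether $\kappa_D=\kappa_N$ outside the cases of Theorem 2(c). The existence of the limits does not depend on that equality. No claim is made about approximation numbers.
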